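# Tropical type resolutions from ordinary convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dochtermann, Joswig and Sanyal proved that the cell decomposition induced by any tropical hyperplane arrangement supports minimal resolutions of its fine and coarse type ideals. We give a short proof that uses no tropical convexity. Its only geometric input is that an intersection of sectors is an ordinary polyhedron, which can be translated to infinity inside itself if some sector index is unused. The proof treats fine and coarse types together. It also gives the resolutions of the cotype ideals, and it extends to all mixed subdivisions of a dilated simplex, regular or not.

## 1. The theorem

Fix $n,d\ge1$ and arbitrary points $v_1,\dots,v_n$ of $\mathbb T=\mathbb R^d/\mathbb R\mathbf 1$. The max-tropical hyperplane with apex $v_i$ has the closed *sectors*
$$S_{ij}=\{p\in\mathbb T:\ p_j-v_{ij}\ge p_l-v_{il}\ \text{ for all } l\in[d]\},\qquad j\in[d].$$
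The *fine type* of $p$ is the set $T(p)=\{(i,j):p\in S_{ij}\}$, which we also view as an $n\times d$ zero-one matrix. The *coarse type* $t(p)\in\mathbb N^d$ is its vector of column sums.

The sets of constant fine type are the relative interiors of the cells of a polyhedral complex $\mathcal C$, the common refinement of the $n$ fans of sectors. Write $T(C)$ and $t(C)$ for the types on the relative interior of a cell $C$. Sectors are closed and distinct cells have distinct fine types, so
$$T(C)\supsetneq T(D)\quad\text{whenever $C$ is a proper face of $D$.}\tag{1}$$

Orient the cells, giving the maximal ones a common orientation of $\mathbb T$. Let $\varepsilon(C,D)=\pm1$ be the incidence number if $C$ is a facet of $D$, and $0$ otherwise. To include the augmentation, add a formal cell $\omega$ of dimension $d$, with $T(\omega)=\emptyset$ and $\varepsilon(C,\omega)=1$ for each $(d-1)$-cell $C$.

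Let $(a_{ij})$ be an $n\times d$ matrix over a commutative ring $R$. Put $a^B=\prod_{(i,j)\in B}a_{ij}$, and let $f_k=a_{1k}\cdots a_{nk}$ be the product of column $k$. Define the complex
$$F:\quad 0\to F_d\to\dots\to F_1\to F_0=R,\qquad \partial[C]=\sum_D\varepsilon(C,D)\,a^{T(C)\setminus T(D)}\,[D],$$
where $F_r$ is free on the cells of dimension $d-r$. Every cell of $\mathcal C$ lies in a maximal one, so (1) gives
$$H_0(F)=R/I,\qquad I=\langle a^{T(p)}:p\in\mathbb T\rangle .$$

Over a field $\Bbbk$, the two cases of interest are:

* **Fine:** $R=\Bbbk[x_{ij}]$ and $a_{ij}=x_{ij}$. Then $I$ is the *fine type ideal*.
* **Coarse:** $R=\Bbbk[x_1,\dots,x_d]$ and $a_{ij}=x_j$. Then $a^{T(p)}=x^{t(p)}$, and $I$ is the *coarse type ideal*.

In both cases $F$ is the augmented cocellular complex of [DJS]. Also, $f_1,\dots,f_d$ are monomials in disjoint sets of variables. Hence they form a *regular sequence*: each $f_k$ is a nonzerodivisor modulo $f_1,\dots,f_{k-1}$.

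**Theorem A.** *If $f_1,\dots,f_d$ is a regular sequence, then $F$ is a free resolution of $R/I$. For every arrangement and every field, $\mathcal C$ supports minimal cocellular resolutions of the fine and the coarse type ideal.*

The second sentence is the main theorem of Dochtermann, Joswig and Sanyal [DJS, Theorem 3.6]. We use the numbering of the arXiv version.

### Previous proofs

The proof in [DJS] studies the regions $\{p:T(p)\le B\}$ and $\{p:t(p)\le b\}$. In general these are neither convex nor subcomplexes. It has three stages:

1. Inequalities for fine and coarse types along tropical segments show that the regions are tropically convex (2.16–2.18).
2. Tropically convex sets are contractible (2.15, from [DS]).
3. A criterion for cocellular resolutions turns contractibility into exactness (3.3).

The third stage is only sketched there. It needs Poincaré duality or a dual cell complex, because the graded pieces of the cocellular complex compute the *compactly supported* cohomology of the regions.

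Almousa, Dochtermann and Smith [ADS] extend this method to hyperplanes with apices at infinity. Norén [N] uses discrete Morse theory on an auxiliary subdivision. He treats all fine mixed subdivisions of Minkowski sums of simplices, with coarse labels, which gives the generic coarse case of the theorem. Earlier, Block and Yu [BY] resolved the fine *cotype* ideal of a generic arrangement, and [DJS, Theorem 3.9] extends this to both cotype ideals of any arrangement.

### What is new

Our proof uses none of the three stages, and never examines a region of bounded type. We transpose the matrices of $F$. This replaces the condition $T(p)\subseteq B$ by $T(p)\supseteq B$, which defines an ordinary polyhedron. A translation then shows that $F$ is exact once any $f_k$ is inverted, and this suffices because $F$ has length $d$. Coarse types need no geometric argument at all.

Section 2 is the entire proof. It assumes only cellular homology and elementary homological algebra. The remaining sections are supplements:

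* Section 3 deduces the cotype theorem of [DJS].
* Section 4 proves Theorem A for arbitrary mixed subdivisions, as asked in [DJS, Section 7]. Norén settled the case of fine subdivisions with coarse labels. To my knowledge, the case of subdivisions that are neither fine nor regular is new, as is the statement over general rings.

The tools are classical. Reading graded pieces as cellular chain complexes is due to Bayer and Sturmfels [BS], and the polyhedra $\{T\supseteq B\}$ appear in [DS]. Lemma 3 is an elementary case of the Peskine–Szpiro acyclicity lemma [PS], which we prove in full. Specializing a universal complex follows Eagon and Northcott [EN].

## 2. Proof of Theorem A

For $B\subseteq[n]\times[d]$, let $K_B$ be the chain complex over $\mathbb Z$ spanned by all cells $C$ with $T(C)\supseteq B$, with differential $D\mapsto\sum_C\varepsilon(C,D)\,C$. Unbounded cells are included, and so is $\omega$ if $B=\emptyset$.

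**Lemma 1.** *If $B$ misses column $k$, then $K_B$ is exact.*

*Proof.* The cells of a subcomplex of $\mathcal C$ with union $P$ span the reduced cellular chain complex of the one-point compactification $P\cup\{\infty\}$, with base point $\infty$.

If $B=\emptyset$, take $P=\mathbb T$. The compactification is a sphere, and its fundamental cycle is the boundary of $\omega$. So $K_\emptyset$ is exact.

Otherwise take $P=\bigcap_{(i,j)\in B}S_{ij}$. Lowering $p_k$ preserves each of these sectors, since $j\ne k$. Hence
$$p\mapsto p-se_k,\qquad 0\le s\le\infty,$$
contracts $P\cup\{\infty\}$ to $\infty$. To check continuity at infinity, fix $(i,j)\in B$. The function $\sum_l(p_j-p_l)$ is proper and bounded below on $S_{ij}$, and the translation increases it by $s$. ∎

A complex is *split exact* if its identity map is null-homotopic. This property is preserved by dualizing and by any change of rings. Every bounded exact complex of free modules has it.

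**Lemma 2.** *For every $R$, every matrix $(a_{ij})$ and every $k$, the complex $F[1/f_k]$ is split exact.*

*Proof.* By change of rings, it suffices to treat
$$R=\mathbb Z[x_{ij}][x_{1k}^{-1},\dots,x_{nk}^{-1}],\qquad a_{ij}=x_{ij}.$$
It is then enough to show that $G=\operatorname{Hom}_R(F,R)$ is exact. In the dual basis its differential is
$$g_D\mapsto\sum_C\varepsilon(C,D)\,x^{T(C)-T(D)}g_C .$$
So $G$ is $\mathbb Z^{n\times d}$-graded, with $\deg g_C=-T(C)$.

The piece of degree $-b$ has as a $\mathbb Z$-basis the elements $x^{T(C)-b}g_C$ for which $T(C)_{ij}\ge b_{ij}$ for all $i$ and all $j\ne k$. In this basis the differential has entries $\varepsilon(C,D)$. If $b_{ij}\ge2$ for some $i$ and some $j\ne k$, the piece is zero. Otherwise it is $K_B$ for
$$B=\{(i,j):j\ne k,\ b_{ij}=1\},$$
which is exact by Lemma 1. ∎

**Lemma 3.** *Let $f_1,\dots,f_d$ be a regular sequence in $R$. Let $L$ be a complex of free $R$-modules in homological degrees $0,\dots,d$ such that every $L[1/f_k]$ is split exact. Then $H_r(L)=0$ for $r>0$.*

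*Proof.* Put $L^{k}=L/(f_1,\dots,f_k)L$. We show by descending induction on $k$ that $H_r(L^k)=0$ for $r>k$. This is trivial for $k=d$, and the case $k=0$ is the lemma.

Assume it for some $k\ge1$, and let $r\ge k$. Then $H_{r+1}(L^k)=0$, so the exact sequence
$$0\to L^{k-1}\xrightarrow{\,f_k\,}L^{k-1}\to L^k\to0$$
shows that $f_k$ acts injectively on $H_r(L^{k-1})$. This module therefore embeds in its localization $H_r(L^{k-1}[1/f_k])$. The latter is zero, because $L^{k-1}[1/f_k]$ comes from $L[1/f_k]$ by a change of rings. ∎

**Proof of Theorem A.** By Lemmas 2 and 3, $F$ is a resolution. In the fine and coarse cases, (1) shows that every nonzero entry of $\partial$ has positive degree. So the resolution is minimal. ∎

**The labels.** The definition of a cocellular resolution in [DJS] also asks that the label $a^{T(C)}$ of a nonmaximal cell be the least common multiple of the labels of the cells properly containing it. This is automatic for a minimal resolution (compare [M, Proposition 5.20]). If it failed, then $\partial[C]=xz$ for some variable $x$. Here $z$ is a cycle of positive homological degree, so $z=\partial w$. Then $[C]-xw$ is a cycle, hence a boundary, contradicting minimality.

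## 3. The cotype ideals

The *fine cotype* of a cell $C$ is the complement of $T(C)$, and its *coarse cotype* is $n\mathbf 1-t(C)$. The corresponding monomials generate the two *cotype ideals*. Every cell of $\mathcal C$ has a vertex, so the monomials of the vertices suffice.

Let $E$ be the cellular complex of the bounded cells with these labels. It is the subcomplex of $\operatorname{Hom}(F,R)$ spanned by the $g_C$ with $C$ bounded, augmented by the map to $R$ that sends each vertex to its cotype monomial.

**Theorem B** ([DJS, Theorem 3.9]). *The bounded cells of $\mathcal C$ support minimal cellular resolutions of the fine and the coarse cotype ideal.*

*Proof.* We show that $E$ is exact except at its last term $R$. Minimality then follows from (1), and the least common multiple property follows as above.

First, $C=\bigcap_{(i,j)\in T(C)}S_{ij}$ is bounded exactly when $t(C)\ge\mathbf 1$. Indeed, if $t_k(C)=0$ then $C$ is stable under lowering $p_k$. If $t(C)\ge\mathbf 1$ then every difference $p_j-p_l$ is bounded below on $C$.

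*Coarse case.* Grade $G=\operatorname{Hom}(F,R)$ by $\deg g_C=-t(C)$, and place $g_C$ in homological degree $\dim C$. By Lemmas 2 and 3, $G$ resolves $N=H_0(G)$. Since $f_k=x_k^n$, Lemma 2 also shows that $N$ and $R/I$ have finite length. Their Hilbert series are thus Laurent polynomials. The resolutions $G$ and $F$ give
$$h_N(x)=\frac{\sum_C(-1)^{\dim C}x^{-t(C)}}{\prod_k(1-x_k)},\qquad h_{R/I}(x)=\frac{\sum_C(-1)^{d-\dim C}x^{t(C)}}{\prod_k(1-x_k)},$$
where the sums include $\omega$. Hence $h_N(x)=(x_1\cdots x_d)^{-1}h_{R/I}(x^{-1})$, that is,
$$\dim N_{-c}=\dim(R/I)_{c-\mathbf 1}\le1 .$$

For $c\ge\mathbf 1$, the piece of $G$ of degree $-c$ is the chain complex of the compact complex $Y_c=\{C:t(C)\ge c\}$. So $Y_c$ has no higher homology over $\Bbbk$ and has at most one component. It is therefore empty or acyclic.

For $b\in\mathbb N^d$, the bounded cells of coarse cotype at most $b$ form $Y_c$ with $c_k=\max(n-b_k,1)$. When $E$ is graded by cotypes, its piece of degree $b$ is the augmented chain complex of this $Y_c$. This proves the coarse case.

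*Fine case.* The coarse complex is obtained from the fine one by dividing successively by the linear forms $x_{ij}-x_{1j}$ with $i\ge2$. Let $L$ be any complex of finitely generated graded free modules over a polynomial ring, and let $\ell$ be a nonzero linear form. If $H_r(L/\ell L)=0$, the long exact sequence shows that $\ell$ acts surjectively on $H_r(L)$. The degrees in $H_r(L)$ are bounded below, so $H_r(L)=0$. Thus exactness lifts from the coarse complex to the fine one. ∎

## 4. Arbitrary mixed subdivisions

Let $\Gamma$ be any polyhedral subdivision of $Q=\Delta_{n-1}\times\Delta_{d-1}$ without new vertices. For a cell $\gamma$, put $T(\gamma)=\{(i,j):(e_i,e_j)\in\gamma\}$. Call $\gamma$ *mixed* if $T(\gamma)$ meets every row.

Slicing $\Gamma$ over the barycenter of $\Delta_{n-1}$ and scaling by $n$ gives a subdivision $\Sigma$ of $n\Delta_{d-1}$. By the Cayley trick [S], the subdivisions so obtained are exactly the *mixed subdivisions*. The cells $\sigma$ of $\Sigma$ correspond to the mixed cells $\gamma$, with $\dim\sigma=\dim\gamma-(n-1)$. We put $T(\sigma)=T(\gamma)$. Orient $\gamma$ by the orientation of $\sigma$ followed by a fixed orientation of $\Delta_{n-1}$, so that the incidence numbers in $\Sigma$ and $\Gamma$ agree.

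Let $F^\Sigma$ be the augmented cellular complex of $\Sigma$ with labels $a^{T(\sigma)}$. Thus $F^\Sigma_r$ is free on the $(r-1)$-cells, the empty cell has type $\emptyset$, and
$$\partial[\sigma]=\sum_{\tau}\varepsilon(\tau,\sigma)\,a^{T(\sigma)\setminus T(\tau)}[\tau].$$

**Theorem C.** *If $f_1,\dots,f_d$ is a regular sequence, then $F^\Sigma$ resolves $R/I$, where $I$ is generated by the vertex labels. With fine or coarse labels it is a minimal cellular resolution. If $\Gamma$ is a triangulation, the coarse ideal is $\langle x_1,\dots,x_d\rangle^n$.*

*Proof.* The complex has length $d$, and proper faces have strictly smaller types. So Section 2 applies unchanged once we prove the analogue of Lemma 1:

> If $B$ misses column $k$, the integral cochain complex spanned by the $\sigma\in\Sigma\cup\{\emptyset\}$ with $T(\sigma)\supseteq B$ is exact.

For $B=\emptyset$ this is the reduced cochain complex of a subdivided simplex. Now let $B\neq\emptyset$. We may assume that $B\subseteq T(\gamma_0)$ for some cell $\gamma_0$, since otherwise the complex is zero.

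Let $y$ be the barycenter of the vertices of $Q$ indexed by $B$. A cell $\gamma$ contains $y$ if and only if $T(\gamma)\supseteq B$, because $\gamma\cap\gamma_0$ is a face of $\gamma_0$. The tangent cones at $y$ of these cells subdivide the tangent cone of $Q$, with the same incidence numbers. That cone is
$$W=\Big\{(u,w):\ \sum_i u_i=\sum_j w_j=0,\ \ u_i\ge0\text{ if $B$ misses row $i$},\ \ w_j\ge0\text{ if $B$ misses column $j$}\Big\}.$$
The cones of the nonmixed cells subdivide the closed subset $W'$ on which $u_i=0$ for some row $i$ missed by $B$. So our complex is the relative cellular cochain complex of $(W\cup\{\infty\},W'\cup\{\infty\})$.

Choose a column $j$ met by $B$. Each of $W$ and $W'$ is the product of its slice $\{w_k=0\}$ with the ray spanned by $(0,e_k-e_j)$. Translation along this ray contracts both compactifications to $\infty$. Hence the relative complex is exact.

Finally, suppose that $\Gamma$ is a triangulation, and use coarse labels. Then $|T(\sigma)|=n+\dim\sigma$ for every nonempty $\sigma$. So $I$ is generated in degree $n$, and the Hilbert series of $R/I$ is $q(z)/(1-z)^d$ with $\deg q\le n+d-1$. By Lemma 2 for $F^\Sigma$, the module $R/I$ has finite length. Its Hilbert series is therefore a polynomial of degree at most $n-1$, and so $I=\langle x_1,\dots,x_d\rangle^n$. ∎
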